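\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\tD}{\widetilde{\mathcal{D}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\dlog}{d\log}
\newcommand{\vt}{\vartheta}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\tw}{tw}

\begin{document}

\title[Local formal Mellin transforms in several variables]{Calculation of local formal Mellin transforms in several variables}
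\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graham-Squire gave explicit formulas for the local Mellin transforms of formal connections in one variable. We construct and calculate these transforms in any number of variables, over any field of characteristic zero. The result is a Legendre transform twisted by the square root of a Hessian determinant. Connections on the torus account for exactly the nondegenerate formal difference modules at infinity. The same formula, applied on conormal bundles of subvarieties, accounts for all the others. We obtain equivalences of categories, and a stationary phase formula for the Mellin transform of every holonomic $\mathcal D$-module on a torus.
\end{abstract}

\maketitle

Keywords: Mellin transform; formal connection; difference module; stationary phase

Mathematics Subject Classification 2020: 14F10, 39A70

\section{Introduction}

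Local Fourier transforms of formal connections were constructed by Bloch and Esnault \cite{BE} and by Garc\'{\i}a L\'opez \cite{GL1}, and were calculated by Fang \cite{Fa} and Sabbah \cite{Sa}. Arinkin \cite{Ar} realized these transforms on the underlying vector space of the connection, and Graham-Squire \cite{GS} used that idea to define local Mellin transforms. The main theorem of \cite{GS} concerns an irreducible connection $\frac{d}{dz}+z^{-1}f$ with $f=az^{-s/r}+\cdots$ and $s>0$, over an algebraically closed field of characteristic zero. Its transform is the shift $\theta^{-1}\mapsto\theta^{-1}+1$ multiplied by $g$, where
\begin{equation}\label{GSformula}
f=-\theta^{-1},\qquad g=z-(-a)^{r/s}\,\frac{r+s}{2s}\,\theta^{1+r/s}.
\end{equation}
Garc\'{\i}a L\'opez \cite{GL2} later proved that the formal germ at infinity of a global Mellin transform is a sum of local transforms, and Herrad\'on Cueto \cite{HC} treated the finite points. All of these results are in one variable.

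In several variables, Loeser and Sabbah \cite{LS} defined the global transform and studied its determinant. Aomoto \cite{Ao} related the difference equations of Euler integrals to critical points, and Matsubara-Heo and Telen \cite{MT} gave an algebraic form of that relation. For Fourier transforms in higher dimension, exponential factors and monodromies at infinity have been found for certain classes of modules \cite{IT,Ta,KT}. We know of no earlier construction or calculation of local formal Mellin transforms in more than one variable.

We carry out both for any number $n$ of variables, over any field $\Bbbk$ of characteristic zero. The following special case of Theorem \ref{explicit} is the direct extension of \eqref{GSformula}. In it, $L=\kappa((t))$ is the completion of an $n$-dimensional function field along a divisor, $E_\omega=(L,d+\omega)$, and derivations carry the operator norm.

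\begin{theorem}\label{intro}
Let $z_1,\dots,z_n\in L^\times$ have linearly independent differentials, and let $\omega=\sum f_i\dlog z_i$ be closed. Suppose that the $f_i$ have algebraically independent leading terms and that $|z_i\,\partial/\partial z_i|<|f_i|$ for all $i$. For regular connections $R$ on $L$ there is a natural isomorphism
\[
\M(E_\omega\otimes R)\simeq\bigl(R,\ \Phi_i=g_i\exp\nabla_{\partial_i}\bigr),
\]
where the $g_i$ are given by the equations
\[
f_i=-\eta_i,\qquad
g_i=z_i\exp\Bigl(\sum_{m\ge1}\frac{\partial_i^m\log z_i}{(m+1)!}\Bigr)\Bigl(\frac{\tau_i\Delta}{\Delta}\Bigr)^{1/2}.
\]
Here $\partial_i=\partial/\partial\eta_i$, $\tau_i$ is the shift $\eta_i\mapsto\eta_i+1$, and $\Delta=\det(\partial_l\log z_i)$.
\end{theorem}

For $n=1$ the hypothesis says that the slope is positive, and the constant $\frac{r+s}{2s}$ in \eqref{GSformula} is half the order of $z\Delta$ in $\theta$.

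One would like such formulas to cover the whole formal structure at infinity of an arbitrary Mellin transform. Connections on the torus cannot do this. We show that they give exactly the difference modules that we call nondegenerate, and that no other part of the transform is determined by the generic connection (Theorems \ref{equivconn} and \ref{sharp}). We therefore also transform connections on conormal bundles of subvarieties. These give \emph{every} formal difference module (Theorem \ref{equivall}), and the resulting stationary phase formula holds for \emph{every} holonomic module (Theorem \ref{stationary}). Throughout, ``infinity'' is the generic point of the divisor at infinity in a weighted projective compactification of $\eta$-space, with arbitrary positive weights. Other divisors and Stokes data are not considered.

Sections \ref{conn sec}--\ref{lemmas sec} contain the preliminaries, and Section \ref{defs sec} defines the transforms. The theorems are stated in Sections \ref{equiv sec} and \ref{calc sec} and proved in Section \ref{proof sec}.

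Several ideas come from earlier work. As in \cite{Ar,GS}, the transform keeps the vector space and changes the operators. Stationary phase is deduced from an adjunction as in \cite{Ar}, and germs are defined by extension of scalars as in \cite{GL1,GL2}. Lemma \ref{gauss} is a convergent form of the classical formal Gaussian integral, characterized by integration by parts (compare \cite{GJ}). The choice of coordinates in Section \ref{proof equivall} adapts the fact that a Lagrangian subspace is transverse to some coordinate Lagrangian subspace \cite{Arn}.

\section{Connections and difference operators}\label{conn sec}

\subsection{Formal fields}

\begin{definition}
A \emph{formal field} is a field $L=\kappa((t))$, where $\kappa$ is finitely generated of transcendence degree $n-1$ over $\Bbbk$, with a $t$-adic absolute value. The \emph{leading term} of $b\in L^\times$ is its first nonzero term $ct^m\in\kappa(t)$.
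\end{definition}

A finite extension of a formal field is a formal field. Derivations are always continuous and $\Bbbk$-linear. If $v_2,\dots,v_n$ is a transcendence basis of $\kappa$, the commuting derivations $\xi_1=t\,\partial/\partial t$ and $\xi_i=\partial/\partial v_i$ form a basis, and $|\sum a_i\xi_i|=\max|a_i|$. One-forms are the elements of the dual space, with the dual norm. Thus $|\dlog b|\le1$. Derivations and forms of norm at most $1$ can be reduced modulo $t$. We write $\xi\log b$ for $\xi(b)/b$. Nonzero integers have absolute value $1$, so $\exp x$ and $\log(1+x)$ converge for $|x|<1$.

\begin{lemma}\label{basic}\mbox{}
\begin{enumerate}
\item The leading terms of $b_1,\dots,b_m$ are algebraically independent over $\Bbbk$ if and only if the reductions of the $\dlog b_i$ are linearly independent. If this holds with $m=n$, then $|\xi|=\max|\xi\log b_i|$, and $L$ is finite over the closure of $\Bbbk(b_1,\dots,b_n)$.
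\item A closed form $\beta$ can be written as $d\psi+\beta_0$ with $|\psi|\le|\beta|$ and $|\beta_0|\le1$, and with $\beta_0=0$ if $|\beta|<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The reduction of $\dlog b$ is the logarithmic differential of the leading term, so the first assertion is the Jacobian criterion. If $m=n$, the $\dlog b_i$ are therefore an orthonormal basis. Some $|b_i|$ differs from $1$, and the Laurent monomials in the $b_i$ of absolute value $1$ give $n-1$ algebraically independent residues. Hence the ramification index and the residue degree are finite.

(2) Decompose $\beta=\sum\beta_m$ by degree in $t$. By Cartan's formula, $\beta_m=d(\beta_m(\xi_1)/m)$ for $m\ne0$.
\end{proof}

\subsection{Properties of connections}

A \emph{connection} on $L$ is a finite-dimensional $L$-vector space with an integrable connection $\nabla$. It is \emph{regular} if it has a norm with $\|\nabla_\xi\|\le|\xi|$ for all $\xi$. The category of regular connections is denoted by $\Reg(L)$. If $\beta$ is closed and $|\beta|\le1$, tensoring with $E_\beta$ is an autoequivalence of $\Reg(L)$. The next statement is the well-known Turrittin--Levelt theorem with parameters.

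\begin{proposition}\label{TL}
After a finite extension of $L$, every connection is a direct sum of connections $E_{d\psi}\otimes R$ with $R$ regular.
\end{proposition}

\begin{proof}
Apply the one-variable theorem \cite{Le} over $\kappa$. After a finite extension, $\nabla_{\xi_1}$ is a direct sum of operators $\xi_1+\xi_1(\psi)+C$. Here the $\psi\in t^{-1}\kappa[t^{-1}]$ are distinct, and each $C$ is a matrix over $\kappa$ with no two eigenvalues differing by a nonzero integer. The off-diagonal blocks of $\nabla_{\xi_j}$ are $L$-linear and commute with $\nabla_{\xi_1}$, so they vanish. Write a diagonal block as $\xi_j+\xi_j(\psi)+\sum A_mt^m$. Integrability gives $mA_m+[C,A_m]=0$ for $m\neq0$, so these $A_m$ vanish.
\end{proof}

Suppose that $[X,c]=\xi(c)$ for all functions $c$. Then, as formal series in $\lambda$,
\begin{equation}\label{expid}
e^{\lambda(b+X)}=\exp\Bigl(\sum_{m\ge0}\frac{\lambda^{m+1}\xi^m(b)}{(m+1)!}\Bigr)e^{\lambda X},
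\end{equation}
since both sides solve $Y'=Y\cdot(b+X)$ with $Y(0)=1$. For $|\xi|<1$ and $b\in L^\times$ put
\[
b^{[\xi]}=b\,\exp\Bigl(\sum_{m\ge1}\frac{\xi^m\log b}{(m+1)!}\Bigr).
\]
This is multiplicative in $b$. If $x$, $\xi$ and $X$ have norm less than $1$, then \eqref{expid} gives
\begin{equation}\label{expid2}
e^{x+X}=(e^x)^{[\xi]}e^{X}.
\end{equation}

\subsection{Difference operators at infinity}

Fix positive integers $w_1,\dots,w_n$ and $0<\epsilon<1$. Let $F$ be the completion of $\Bbbk(\eta_1,\dots,\eta_n)$ for the absolute value
\[
\Bigl|\sum c_\alpha\eta^\alpha\Bigr|=\max_{c_\alpha\neq0}\epsilon^{-w\cdot\alpha}.
\]
It is a formal field. For $n=1$ it is $\Bbbk((\theta))$ with $\theta=1/\eta$. On a finite extension $L$ of $F$, the derivation $\partial_i=\partial/\partial\eta_i$ has norm $|\eta_i|^{-1}<1$. So $\tau_i=e^{\partial_i}$ is an automorphism of $L$ which extends the shift and preserves leading terms.

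\begin{definition}
A \emph{difference module} over $L$ is a finite-dimensional $L$-vector space with commuting bijections $\Phi_1,\dots,\Phi_n$, where $\Phi_i$ is $\tau_i$-semilinear. The category of difference modules over $F$ is denoted by $\N$.
\end{definition}

Call $z\in(L^\times)^n$ \emph{Lagrangian} if the matrix $(\partial_l\log z_i)$ is symmetric.

\begin{lemma}\label{cocycle}
The rule $a_i=z_i^{[\partial_i]}$ is a bijection from Lagrangian tuples to tuples $a\in(L^\times)^n$ satisfying $\tau_la_i/a_i=\tau_ia_l/a_l$.
\end{lemma}

\begin{proof}
Let $\phi(X)=(e^X-1)/X$, an invertible power series. Then $a_i/z_i$ is the exponential of $(\phi(\partial_i)-1)\log z_i$, and replacing $\phi$ by $1/\phi$ gives the inverse map on $L^\times$. Moreover $\log(\tau_la_i/a_i)=\phi(\partial_i)\phi(\partial_l)\,\partial_l\log z_i$.
\end{proof}

For Lagrangian $z$ and $R\in\Reg(L)$ we therefore have a difference module
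\[
D(z,R)=\bigl(R,\ \Phi_i=z_i^{[\partial_i]}\exp\nabla_{\partial_i}\bigr)
\]
over $L$. We also view it as an object of $\N$ by restriction of scalars.

\subsection{Properties of difference operators}

For Lagrangian tuples in the algebraic closure $\overline F$, write $z\sim z'$ if $|z'_i/z_i-1|\le|\eta_i|^{-1}$ for all $i$. In that case $\beta=\sum\log(z'_i/z_i)\,d\eta_i$ is closed, $|\beta|\le1$, and $D(z',R)=D(z,E_\beta\otimes R)$ by \eqref{expid2}.

\begin{definition}
A \emph{type} is a Galois orbit of $\sim$-classes. The \emph{block} of the type of $z$ consists of the objects of $\N$ which, after a finite extension, are sums of modules $D(\sigma z,R)$ with $\sigma\in\mathrm{Gal}(\overline F/F)$. The type is \emph{nondegenerate} if the matrix
\[
\overline G=(\eta_i\eta_l\,\partial_l\log z_i)
\]
has an inverse whose entries all have absolute value less than $1$. A pair $(L,z)$ with $z\in (L^\times)^n$ is \emph{primitive} if the inclusion is the only $F$-embedding $\sigma:L\to\overline F$ with $\sigma z\sim z$.
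\end{definition}

Replacing $z$ by an equivalent tuple changes the entries of $\overline G$ by elements of absolute value at most $1$. So nondegeneracy depends only on the type.

Decompositions of the following kind are due to Praagman \cite{Pr1,Pr2}. We prove the version for the field $F$ that we need.

\begin{proposition}\label{blocks}
The category $\N$ is the direct sum of its blocks. Every type has a primitive representative $(L,z)$, and then $R\mapsto D(z,R)$ is an equivalence from $\Reg(L)$ to its block.
\end{proposition}

\begin{proof}
In Steps 1 and 2, $N$ is a difference module of dimension $m$, and we make finite extensions of the field freely.

\emph{Step 1.} Fix $i$ and write $\Phi=\Phi_i$. Say that $\Phi$ has \emph{leading value} $a$ if $a^{-1}\Phi$ preserves a lattice and its reduction, which is $\kappa$-linear, is unipotent. We show by induction on $m$ that a space with one operator $\Phi$ is a direct sum of stable subspaces with leading values.

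The skew polynomial ring in $\Phi$ is a left and right principal ideal domain, so we may assume that there is a cyclic vector $v$. Write $\Phi^mv=\sum_{j<m}c_j\Phi^jv$ and choose $b$ with $|b|=\max|c_j|^{1/(m-j)}$. In the basis $b^{-j}\Phi^jv$, the matrix of $b^{-1}\Phi$ is integral and its reduction $A_0$ is not nilpotent. If $A_0$ has only one eigenvalue, we are done. Otherwise we make $A_0$ block diagonal, with two blocks having disjoint spectra. A change of basis $1+t^lX$, $l\ge1$, adds $t^l[A_0,X]$ to the matrix modulo $t^{l+1}$. Successive such changes remove the off-diagonal blocks, and the induction applies.

On a summand with leading value $a'$, the operator $a^{-1}\Phi-1$ is topologically nilpotent if $|a'/a-1|<1$. Otherwise it multiplies the lattice norm by $|a'/a-1|\ge1$. So the sum of the summands of the first kind is
\[
\{v:(a^{-1}\Phi-1)^lv\to0\}.
\]
This space depends only on the leading term of $a$, so every $\Phi_j$ preserves it. Repeating this for each $i$, we reduce to the case where every $\Phi_i$ has a leading value $a_i$.

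\emph{Step 2.} Let $\Phi_i$ multiply a fixed generator of $\det N$ by $c_i$. Then $|c_i/a_i^m-1|<1$, so we may take $a_i^m=c_i$. The ratio of $\tau_la_i/a_i$ to $\tau_ia_l/a_l$ is then a root of unity with residue $1$, hence equals $1$. By Lemma \ref{cocycle}, $a_i=z_i^{[\partial_i]}$ with $z$ Lagrangian.

The operators $\Psi_i=a_i^{-1}\Phi_i$ commute, and $\nabla_i=\log\Psi_i$ converges and is topologically nilpotent. The identity $\Psi_i^\lambda(bv)=\tau_i^\lambda(b)\Psi_i^\lambda v$ holds for $\lambda\in\mathbb N$. Both sides are power series in $\lambda$ that converge for $|\lambda|\le1$, so they agree identically. Differentiating at $\lambda=0$ shows that $\nabla_{\partial_i}=\nabla_i$ defines a connection. Decompose it by Proposition \ref{TL}. On a summand $E_{d\psi}\otimes R$, topological nilpotence forces $|\partial_i\psi|<1$. By \eqref{expid2}, the corresponding summand of $N$ is $D(z',R)$ with $z'_i=z_ie^{\partial_i\psi}$.

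\emph{Step 3.} On $D(z,R)$ the operator $\Phi_i-z_i$ has norm at most $|z_i/\eta_i|$. If $z'\not\sim z$, then for some $i$ the operator $\Phi_i-z_i$ on $D(z',R')$ multiplies all norms by $|z'_i-z_i|>|z_i/\eta_i|$. Taking powers shows that there is no nonzero $L$-linear morphism $D(z,R)\to D(z',R')$. Taking logarithms shows that the $L$-linear morphisms $D(z,R)\to D(z,R')$ are the horizontal maps. It follows that for $N\in\N$ and a large finite Galois extension $L'$, the module $L'\otimes N$ has a canonical decomposition indexed by $\sim$-classes. Galois descent gives the decomposition into blocks.

\emph{Step 4.} Let $\Gamma\subset\mathrm{Gal}(L'/F)$ be the stabilizer of the class of $z$, and let $L$ be its fixed field. Multiply $z_i$ by the exponential of the average of $\log(\sigma z_i/z_i)$ over $\sigma\in\Gamma$. This gives an equivalent Lagrangian tuple in $L$, again denoted by $z$, and $(L,z)$ is primitive.

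Let $(L,z)$ be primitive and let $N$ be in its block. The $z$-component of $L'\otimes N$ descends to a module over $L$ whose restriction to $F$ is $N$. The logarithms of the operators $(z_i^{[\partial_i]})^{-1}\Phi_i$ preserve this module and make it a regular connection $R$. So $N\simeq D(z,R)$. Finally,
\[
L'\otimes_FD(z,R)=\bigoplus_{\sigma:L\to L'}D(\sigma z,L'\otimes_\sigma R),
\]
and the $\sigma z$ are inequivalent. By Step 3, a morphism $D(z,R)\to D(z,R')$ in $\N$ respects these summands. It is therefore $L$-linear, and so it is horizontal.
\end{proof}

\section{Normed rings of operators}

For a formal field $L$, let $\hD$ be the ring of series $\sum a_\alpha\xi^\alpha$ in $\xi_1,\dots,\xi_n$ with coefficients $a_\alpha\in L$ tending to $0$. It is complete for the submultiplicative norm $\max|a_\alpha|$, and it acts on every regular connection. A closed form $\beta$ with $|\beta|\le1$ gives an isometric automorphism $\tw_\beta$ of $\hD$, which fixes $L$ and sends $\xi$ to $\xi+\beta(\xi)$. Composing the action on $R$ with $\tw_\beta$ gives the action on $E_\beta\otimes R$.

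\begin{lemma}\label{closed}
Every left submodule of $\hD^m$ is closed.
\end{lemma}

\begin{proof}
The graded ring of $\hD$ for the norm filtration is the iterated Ore extension $\kappa[t^{\pm1}]\langle\xi_1,\dots,\xi_n\rangle$, which is noetherian. Choose finitely many elements of the submodule whose leading terms generate its graded module. By successive approximation they generate its closure.
\end{proof}

We also need logarithms of given elements $z_1,\dots,z_n\in L^\times$. Let $\widetilde L=L\langle u_1,\dots,u_n\rangle$ be the Tate algebra with $|u_i|=1$, and extend derivations by $\xi(u_i)=\xi\log z_i$. This does not change their norms. Define $\tD\supset\hD$ in the same way as $\hD$, with coefficients in $\widetilde L$. The automorphisms $\tw_\beta$ extend to $\tD$.

\section{Lemmas}\label{lemmas sec}

\subsection{The Gaussian Lemma}

A \emph{chart} is a pair $(q,p)$ of $n$-tuples in $\widetilde L$, whose differentials have coefficients in $L$, such that the $dq_i$ form a basis and $\sum dp_i\wedge dq_i=0$. Let $\vt_1,\dots,\vt_n$ be the commuting derivations dual to the $dq_i$. The \emph{Hessian} $G=(\vt_jp_i)$ of the chart is symmetric. Put $P_i=p_i+\vt_i\in\tD$.

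Let $S\subset\{1,\dots,n\}$ be such that the principal submatrix $G_S$ is invertible. The \emph{flip at $S$} is the chart $(q',p')$ with $(q'_i,p'_i)=(p_i,-q_i)$ for $i\in S$ and $(q'_j,p'_j)=(q_j,p_j)$ for $j\notin S$. Its derivations and operators are marked with primes.

\begin{lemma}[Gaussian Lemma]\label{gauss}
Suppose that there are real numbers $\rho_i\ge|\vt_i|$, for $i\in S$, with $|(G_S^{-1})_{ij}|\rho_i\rho_j<1$ for all $i,j\in S$. Put $h=\frac12\dlog\det G_S$. Then there is $U\in\hD$ with $\|U-1\|<1$ such that
\begin{align*}
UP_iU^{-1}&=q_i', & Uq_iU^{-1}&=-\tw_{-h}(P'_i) &&(i\in S),\\
UP_jU^{-1}&=\tw_{-h}(P'_j), & Uq_jU^{-1}&=q'_j &&(j\notin S).
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $S\neq\emptyset$. Let $H=\max_{i,j\in S}|G_{ij}|/(\rho_i\rho_j)$. The hypothesis implies $H>1$. In Steps 1--3 we assume the stronger bound
\begin{equation}\label{isotropic}
|(G_S^{-1})_{ij}|\rho_i\rho_j\le H^{-1}.
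\end{equation}

\emph{Step 1: the integral.} Choose $r$ with $Hr^3<1<Hr^2$, so that $r<1$. Let $\A$ be the Banach algebra of convergent series over $L$ in variables $y_i$, $i\in S$, of radii $\|y_i\|=r/\rho_i$. Multi-indices are supported in $S$. For $1\le j\le n$ put
\[
B_j=\sum_{\alpha\ne0}\vt^\alpha(p_j)\,y^\alpha/\alpha!\in\A.
\]
Since $G$ is symmetric, there is a unique $B\in\A$ with $B(0)=0$ and $\partial B/\partial y_i=B_i$ for $i\in S$. We have
\[
B=\tfrac12\sum_{i,j\in S} G_{ij}y_iy_j+B^+,\qquad \|B^+\|\le Hr^3.
\]
Derivations of $L$ act on $\A$ through the coefficients. For all $j$, symmetry of $G$ gives
\begin{equation}\label{thetaB}
\vt_j(B)=B_j-\sum_{i\in S}G_{ij}y_i.
\end{equation}

The $L$-linear operators $d_i=\partial/\partial y_i+B_i$, $i\in S$, commute. Hence so do the operators $\tilde y_i=\sum_j(G_S^{-1})_{ij}d_j$. By \eqref{isotropic}, $\|\tilde y_i-y_i\|\le(Hr^2)^{-1}\|y_i\|$. So $y^\alpha\mapsto\tilde y^\alpha(1)$ extends to an $L$-linear map $W:\A\to\A$ with $\|W-1\|<1$ and $Wy_i=\tilde y_iW$. Define
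\[
\av a=(W^{-1}a)(0).
\]
This functional has norm $1$, satisfies $\av1=1$, and has kernel $\sum_id_i\A$.

\emph{Step 2: the Hessian.} Put $\gamma(\xi)=\av{\xi(B)}$. The operator $\xi+\xi(B)$ on $\A$ commutes with the $d_i$, so it preserves the kernel of $\av{\,\cdot\,}$. Therefore
\begin{equation}\label{GM}
\av{\xi(a)+\xi(B)a}=\xi\av a+\gamma(\xi)\av a.
\end{equation}
The operators $\vt_j+\vt_j(B)$ commute, so $\gamma$ is closed. The relations $\av{d_i(y_l)}=0$ and \eqref{isotropic} give
\[
|\av{y_jy_l}+(G_S^{-1})_{jl}|\le r^3/(\rho_j\rho_l).
\]
Substitute this in $\gamma(\xi)=\frac12\sum\xi(G_{jl})\av{y_jy_l}+\av{\xi(B^+)}$. We get $|\gamma+h|\le Hr^3<1$. By Lemma \ref{basic}, $\gamma+h=\dlog c$ for some $c\in L$ with $|c-1|<1$.

\emph{Step 3: the operator.} For $a\in\A$ put
\[
U_a=\sum_\alpha\av{ay^\alpha}\,\vt^\alpha/\alpha!.
\]
The term of index $\alpha$ has norm at most $\|a\|r^{|\alpha|}$. So $U_a\in\hD$ and $\|U_1-1\|<1$. The Leibniz rule gives $[U_1,p_j]=U_{B_j}$ for all $j$, $[U_1,q_i]=U_{y_i}$ for $i\in S$, and $[U_1,q_j]=0$ for $j\notin S$. For $i\in S$,
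\[
U_1\vt_i=\sum_\alpha\av{\partial y^\alpha/\partial y_i}\,\vt^\alpha/\alpha!=-U_{B_i},
\]
and hence $U_1P_i=p_iU_1$. For any $j$, \eqref{GM} and \eqref{thetaB} give
\[
(\vt_j+\gamma(\vt_j))U_1=U_{\vt_j(B)}+U_1\vt_j=U_1P_j-p_jU_1-\sum_{i\in S}G_{ij}[U_1,q_i].
\]
Taking linear combinations, we find for every $\xi$ that
\[
(\xi+\gamma(\xi))U_1=\sum_{j\notin S}\xi(q_j)(U_1P_j-p_jU_1)-\sum_{i\in S}\xi(p_i)[U_1,q_i].
\]
For $\xi=\vt'_1,\dots,\vt'_n$ these are the remaining identities, with $U_1$ in place of $U$ and $\gamma$ in place of $-h$. Since $c(\xi+\gamma(\xi))c^{-1}=\xi-h(\xi)$, the operator $U=cU_1$ works.

\emph{Step 4: the general case.} We use induction on $|S|$. If the maximum $H$ is attained at a diagonal entry $(i,i)$, let $S_1=\{i\}$. Otherwise let $S_1=\{i,j\}$, where it is attained at $(i,j)$. In both cases $G_{S_1}$ satisfies \eqref{isotropic}. So we can flip at $S_1$, with an operator $U^{(1)}$ and a form $h_1$.

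For $j\in S_2=S\setminus S_1$, the new $j$-th derivation is
\[
\vt_j-\sum_{i,l\in S_1}G_{jl}(G_{S_1}^{-1})_{li}\vt_i,
\]
which has norm at most $\rho_j$. The $S_2$-block of the new Hessian is the Schur complement of $G_{S_1}$ in $G_S$. Its inverse is the $S_2$-block of $G_S^{-1}$, and its determinant is $\det G_S/\det G_{S_1}$. By induction we can flip at $S_2$, with an operator $U^{(2)}$ and the form $h-h_1$. Take $U=\tw_{-h_1}(U^{(2)})\,U^{(1)}$.
\end{proof}

\subsection{Approximation by algebraic functions}

\begin{lemma}\label{approx}
Let $\{1,\dots,n\}=I\sqcup J$. Suppose that forms $\dlog z_i$ $(i\in I)$ and $d\eta_j$ $(j\in J)$ are a basis on a formal field $L$, and that the dual basis $\delta_1,\dots,\delta_n$ satisfies $|\eta_j\delta_j|\le1$ for $j\in J$. Write $z_I=(z_i)_{i\in I}$.
\begin{enumerate}
\item The field $\Bbbk(z_I)$ contains $|I|$ elements with algebraically independent leading terms.
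\item Let $b\in L$ and $c>0$. If $|\eta_j\delta_jb|\le c$ for all $j\in J$, then $|b-a|\le c$ for some $a\in L$ algebraic over $\Bbbk(z_I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $z'_i\in\kappa(t)$ with $|z_i'-z_i|\,|z_i^{-1}\delta_i|<1$. By Taylor's formula, $|Q(z'_I)-Q(z_I)|<|Q(z_I)|$ for every nonzero polynomial $Q$ over $\Bbbk$. So the $z'_i$ are algebraically independent, and $\Bbbk(z'_I)$ and $\Bbbk(z_I)$ have the same leading terms. Let $K_0\subset\kappa(t)$ be the field these terms generate. Elements of $\kappa(t)$ whose leading terms are algebraically independent over $K_0$ are algebraically independent over $\Bbbk(z'_I)$. So there are at most $|J|$ of them, and $K_0$ has transcendence degree at least $|I|$ over $\Bbbk$.

(2) The absolute value is discrete, and the $\delta_j$ with $j\in J$ kill the elements algebraic over $\Bbbk(z_I)$. So it suffices, when $|b|>c$, to find such an element $a$ with $|b-a|<|b|$.

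Take $a_1,\dots,a_{|I|}$ as in (1). The reductions of $\dlog b$ and of the $\dlog a_i$ vanish on the $|J|$ independent reductions of the $\eta_j\delta_j$, so they are linearly dependent. By Lemma \ref{basic}, the leading terms of $b$ and the $a_i$ satisfy a homogeneous relation. Thus there is a polynomial $Q=\sum c_mX^m$ over $\Bbbk(z_I)$ with $|Q(b)|<\max|c_mb^m|$. Take one of least degree. The maximum is attained at least twice, so minimality gives $|bQ'(b)|=\max|c_mb^m|$. Hensel's lemma, applied to $Q(bX)/(bQ'(b))$ at $X=1$, gives a root $a$ of $Q$ with $|a/b-1|<1$.
\end{proof}

\section{Definitions of the Mellin transforms}\label{defs sec}

\subsection{Global Mellin transform}

Let $\DD$ be the ring of differential operators on $T=\mathbb G_m^n$. It is generated by the coordinates $\hat z_i^{\pm1}$ and the operators $\hat\eta_i=-z_i\,\partial/\partial z_i$. We have $\hat z_i\hat\eta_i=(\hat\eta_i+1)\hat z_i$, and generators with different indices commute. For a holonomic $\DD$-module $M$, put
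\[
\M(M)_\infty=F\otimes_{\Bbbk[\hat\eta]}M,\qquad \Phi_i=\tau_i\otimes\hat z_i.
\]
The space $\Bbbk(\eta)\otimes_{\Bbbk[\hat\eta]}M$ is finite-dimensional \cite[Lemme 1.2.2]{LS}, so $\M(M)_\infty\in\N$.

\subsection{Local Mellin transforms}

\begin{definition}
A \emph{phase datum} $\p$ consists of a formal field $L$, a partition $\{1,\dots,n\}=I\sqcup J$, elements $z_1,\dots,z_n\in L^\times$ and $\eta_j\in L$ $(j\in J)$, and a closed form $\omega$. We require that $\dlog z_i$ $(i\in I)$ and $d\eta_j$ $(j\in J)$ form a basis, and that $\omega$ and every $\dlog z_j$ lie in the span of the $\dlog z_i$ with $i\in I$. Let $\delta_1,\dots,\delta_n$ be the dual basis, and define $\eta_i\in L$ for $i\in I$ by
\begin{equation}\label{stat}
\omega+\sum_{l=1}^n\eta_l\dlog z_l=0.
\end{equation}
The datum is \emph{admissible} if the following hold:
\begin{enumerate}
\item[(A1)] $\eta_1,\dots,\eta_n$ have algebraically independent leading terms, and $|\eta_l|=\epsilon^{-w_l}$.
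\item[(A2)] $|\delta_i|<|\eta_i|$ for $i\in I$, and $|\delta_j|\le|\eta_j|^{-1}$ for $j\in J$.
\end{enumerate}
\end{definition}

By Lemma \ref{basic}, (A1) makes $L$ a finite extension of $F$. Differentiating \eqref{stat} shows that $z$ is Lagrangian.

\begin{definition}\label{def local}
Let $\p$ be admissible, and let $V=E_\omega\otimes R$ with $R\in\Reg(L)$. For $i\in I$ and $j\in J$, define operators on $V$ by
\begin{equation}\label{action}
\begin{aligned}
\hat z_i&=z_i, & \hat\eta_i&=-\nabla_{\delta_i}-\sum_{l\in J}\eta_l\,\delta_i\log z_l,\\
\hat z_j&=z_j\exp\nabla_{\delta_j}, & \hat\eta_j&=\eta_j.
\end{aligned}
\end{equation}
The \emph{local Mellin transform} $\M(V)\in\N$ is the space $V$, with $F$ acting through the operators $\hat\eta_l$ and with $\Phi_l=\hat z_l$.
\end{definition}

\begin{claim}\label{welldef}
The operators \eqref{action} make $V$ a $\DD$-module. The action of $\Bbbk[\hat\eta]$ extends uniquely to a structure of finite-dimensional $F$-vector space with the given topology.
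\end{claim}

The claim is proved together with Theorem \ref{explicit}.

\begin{remark}
If $J=\emptyset$, then $V$ is a formal connection on $T$ along a divisor, and \eqref{action} reads $\Phi_i=z_i$, $\hat\eta_i=-z_i\nabla_{\partial/\partial z_i}$. For $n=1$ this is the definition in \cite{GS}.

In general, the $z_j$ with $j\in J$ are functions of $z_I$, so they describe a branch $Y\subset T$ of dimension $|I|$. The $z_i$ and $\eta_j$ are coordinates on its conormal bundle. In \eqref{action} the normal coordinate $\log(\hat z_j/z_j)$ acts as $\partial/\partial\eta_j$, as it does on delta functions along $Y$. If $\omega=d\psi$, then \eqref{stat} is the equation for the critical points of $e^\psi z^\eta$ on $Y$.
\end{remark}

\section{Equivalence of categories}\label{equiv sec}

\begin{theorem}\label{equivall}
For every block of $\N$ there is an admissible phase datum such that $R\mapsto\M(E_\omega\otimes R)$ is an equivalence from $\Reg(L)$ to that block. One can take $\omega=d\psi$, with $\psi,z_1,\dots,z_n$ algebraic over $\Bbbk(z_I)$. We have $J=\emptyset$ if and only if the block is nondegenerate.
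\end{theorem}

For an admissible datum with $J=\emptyset$, let $K$ be the closure of $\Bbbk(z)$ in $L$. By Lemmas \ref{approx}(1) and \ref{basic}, $L$ is finite over $K$, so $E_\omega\otimes R$ is a connection over $K$. Let $\C^{\mathrm{nd}}$ be the category of finite direct sums of such connections. The morphisms between two summands are the horizontal $K$-linear maps if both lie over the same completion $K$ of $\Bbbk(z)$, and are zero otherwise.

\begin{theorem}\label{equivconn}
The local Mellin transform is an equivalence from $\C^{\mathrm{nd}}$ to the sum of the nondegenerate blocks of $\N$.
\end{theorem}

By \eqref{stat}, the operators \eqref{action} act on the space $R$ through the elements
\begin{equation}\label{iotap}
\hat z_i\mapsto z_i,\quad \hat\eta_i\mapsto\eta_i-\delta_i,\quad \hat z_j\mapsto z_je^{\delta_j},\quad \hat\eta_j\mapsto\eta_j
\end{equation}
of $\hD$. We will see that this is a ring homomorphism $\iota_\p:\DD\to\hD$. The \emph{germ} of a $\DD$-module $M$ at $\p$ is $\mu_\p(M)=\hD\otimes_\DD M$. It is obtained by making the substitution \eqref{iotap} in a presentation of $M$.

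\begin{theorem}[Stationary phase]\label{stationary}
Choose one datum $\p$ for each block, as in Theorem \ref{equivall}. For every holonomic $\DD$-module $M$, the germs $\mu_\p(M)$ are regular connections, almost all zero, and there is a natural isomorphism
\[
\M(M)_\infty\simeq\bigoplus_\p\M\bigl(E_\omega\otimes\mu_\p(M)\bigr).
\]
If $J=\emptyset$, then $\mu_\p(M)$ is the regular part of the connection $E_{-\omega}\otimes(L\otimes_{\Bbbk[z^{\pm1}]}M)$.
\end{theorem}

Thus the nondegenerate components of $\M(M)_\infty$ depend only on the generic connection $\Bbbk(z)\otimes M$. This fails for every other block.

\begin{theorem}\label{sharp}
A block is degenerate if and only if it contains a nonzero summand of $\M(M)_\infty$ for some holonomic $M$ with $\Bbbk(z)\otimes_{\Bbbk[z^{\pm1}]}M=0$.
\end{theorem}

\section{Explicit calculations of local Mellin transforms}\label{calc sec}

\begin{theorem}\label{explicit}
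Let $\p$ be an admissible phase datum and put $\Delta=\det(\partial_l\log z_i)_{i,l\in I}$. For $R\in\Reg(L)$ there is a natural isomorphism
\[
\M(E_\omega\otimes R)\simeq D\bigl(z,E_{\frac12\dlog\Delta}\otimes R\bigr)=\bigl(R,\ \Phi_l=g_l\exp\nabla_{\partial_l}\bigr).
\]
Here $z$ is expressed in terms of $\eta$ by \eqref{stat}, and
\begin{equation}\label{gformula}
g_l=z_l^{[\partial_l]}\Bigl(\frac{\tau_l\Delta}{\Delta}\Bigr)^{1/2}
=z_l\Bigl(1+\tfrac12\,\partial_l\log(z_l\Delta)+O(\eta_l^{-2})\Bigr).
\end{equation}
The square root is the one with residue $1$.
\end{theorem}

Theorem \ref{intro} is the case $J=\emptyset$, with $w_i$ the order of the pole of $f_i$. These orders are positive because $|z_i\,\partial/\partial z_i|\ge1$.

\begin{Example}[One variable]
Let $\Bbbk$ be algebraically closed and $n=1$. Take an irreducible connection of rank $r$ and slope $s/r>0$. Here $z\Delta=dz/d\eta$. If this has order $\nu$ in $\theta$, then \eqref{gformula} becomes
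\[
g=z\bigl(1-\tfrac{\nu}{2}\theta+o(\theta)\bigr).
\]
At $z=0$ we have $z=(-a\theta)^{r/s}+\cdots$ and $\nu=1+r/s$, which gives \eqref{GSformula}.

The coefficient of $\theta$ matters only modulo $[L:F]^{-1}\mathbb Z$. At $z=x\ne0,\infty$ we have $\nu=1+r/(r+s)$, so $-\nu/2\equiv s/(2(r+s))$, as in \cite[Theorem 10.3]{GS}. At $z=\infty$ we have $z=(-a\theta)^{-r/s}+\cdots$ and $\nu=1-r/s$, so $-\nu/2\equiv-(r+s)/(2s)$. This is \cite[Theorem 10.4]{GS}, except that the constant $(-a)^{r/s}$ printed in the arXiv version should be $(-a)^{-r/s}$.
\end{Example}

\begin{Example}[Laurent polynomials]
Let all $w_i=1$. Let $\psi$ be a Laurent polynomial whose Newton polytope $\Pi$ contains $0$ in its interior. Write $\psi_\sigma$ for its part on a proper face $\sigma$, and assume that no $\psi_\sigma$ has a critical point on $T$. Put $M=(\Bbbk[z^{\pm1}],d+d\psi)$. Then $\dim\M(M)_\infty=n!\operatorname{vol}\Pi$ by \cite{AS}. For a facet $\sigma$, the $z_i\,\partial\psi_\sigma/\partial z_i$ are algebraically independent, and $\Bbbk(z)$ has degree $n!\operatorname{vol}\operatorname{conv}(0,\sigma)$ over the field they generate \cite{Ko}.

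Let $L_\sigma$ be the completion of $\Bbbk(z)$ for the monomial absolute value with $|z^\alpha|=\epsilon^{-1}$ for $\alpha\in\sigma$. With $\omega=d\psi$ and $J=\emptyset$ we get an admissible datum, and $[L_\sigma:F]$ is the degree just given. By Theorem \ref{equivconn}, the transforms of the rank one connections $(L_\sigma,d+d\psi)$ are simple and pairwise nonisomorphic. The inclusions $M\subset L_\sigma$ make each of them a quotient of $\M(M)_\infty$. Comparing dimensions gives
\[
\M(M)_\infty\simeq\bigoplus_{\text{facets }\sigma}(L_\sigma,\ \Phi_l=g_l\tau_l),
\]
with $\eta_l=-z_l\,\partial\psi/\partial z_l$ and $g_l$ as in \eqref{gformula}.
\end{Example}

\section{Proof of theorems}\label{proof sec}

\subsection*{Outline}

A Lagrangian tuple gives a homomorphism $\DD\to\hD$ for each suitable set $I$. The one for $I=\emptyset$ produces difference modules, and the others produce the modules \eqref{action}. The Gaussian Lemma shows that these homomorphisms are conjugate up to the Hessian twist, which proves Theorem \ref{explicit}. To reach a given block, we choose $I$ by maximizing a principal minor. Lemma \ref{approx} then lets us replace the remaining $z_j$ by functions of $z_I$.

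\subsection{Proof of Theorem \ref{explicit}}

Let $L$ be finite over $F$ and let $z$ be Lagrangian. Suppose that $\dlog z_i$ $(i\in I)$ and $d\eta_j$ $(j\in J)$ form a basis whose dual basis satisfies (A2). Define $\iota_I$ on generators by
\[
\hat z_i\mapsto z_i,\quad \hat\eta_i\mapsto\eta_i-\delta_i,\quad \hat z_j\mapsto z_j^{[\delta_j]}e^{\delta_j},\quad \hat\eta_j\mapsto\eta_j\qquad(i\in I,\ j\in J).
\]
By Lemma \ref{cocycle}, $\iota_\emptyset$ is a homomorphism $\DD\to\hD$. It turns $R$ into $D(z,R)$.

\begin{proposition}\label{conj}
Let $h=\frac12\dlog\det(\partial_l\log z_i)_{i,l\in I}$. There is $U\in\hD$ with $\|U-1\|<1$ such that $\iota_I=U(\tw_h\circ\,\iota_\emptyset)U^{-1}$. In particular, $\iota_I$ is a homomorphism.
\end{proposition}

\begin{proof}
Consider the chart $(q,p)=(\eta,u)$, and put $\rho_i=|\eta_i|^{-1}$. The entries of $G_I^{-1}$ are the $\delta_i\eta_l$, and $|\delta_i\eta_l|<|\eta_i\eta_l|$ by (A2). So Lemma \ref{gauss} applies with $S=I$. Call the resulting operator $U_0$. It conjugates $\eta_l$ to $\tw_{-h}\iota_I(\hat\eta_l)$ for every $l$. Also
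\[
U_0(u_l+\partial_l)=(u_l+X_l)U_0,
\]
where $X_l=0$ for $l\in I$ and $X_l=\delta_l-h(\delta_l)$ for $l\in J$. Hence, in $\tD[[\lambda]]$,
\[
\bigl(e^{-\lambda u_l}U_0e^{\lambda u_l}\bigr)\bigl(e^{-\lambda u_l}e^{\lambda(u_l+\partial_l)}\bigr)=\bigl(e^{-\lambda u_l}e^{\lambda(u_l+X_l)}\bigr)U_0.
\]
Each of the three bracketed series has coefficients in $\hD$ that tend to $0$. The first is obtained from $U_0$ by the substitution $\xi\mapsto\xi+\lambda\,\xi\log z_l$, and its value at $\lambda=1$ is $z_l^{-1}U_0z_l$. For the other two we use \eqref{expid} and the bounds $\|\partial_l\|<1$, $\|X_l\|<1$.

We may therefore set $\lambda=1$. Multiplying on the left by $z_l$ gives $U_0\,\iota_\emptyset(\hat z_l)=\tw_{-h}(\iota_I(\hat z_l))\,U_0$. Now apply $\tw_h$ and take $U=\tw_h(U_0)$.
\end{proof}

\begin{proof}[Proof of Claim \ref{welldef} and Theorem \ref{explicit}]
For a phase datum we have $\delta_jz_j=0$ when $j\in J$, so $\iota_\p=\iota_I$. Hence $V=E_\omega\otimes R$ is a $\DD$-module. The operator $U$ is an isometric isomorphism of $\DD$-modules $D(z,E_h\otimes R)\to V$. It is natural in $R$ because $U\in\hD$. Transporting the $F$-structure along $U$ gives the required extension, which is unique because $\Bbbk(\eta)$ is dense in $F$.

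By \eqref{expid2}, $\tw_h(e^{\partial_l})=(\tau_l\Delta/\Delta)^{1/2}e^{\partial_l}$. This gives the first expression for $g_l$. The second follows from $|\partial_l^m\log b|\le|\eta_l|^{-m}$.
\end{proof}

\subsection{Proof of Theorem \ref{equivall}}\label{proof equivall}

\begin{proof}
Let $(L,z)$ be a primitive representative of the type.

\emph{Step 1: the choice of $I$.} Put $m(S)=|\det\overline G_S|$, with $m(\emptyset)=1$. Among the sets maximizing $m$, let $I$ be minimal under inclusion. Flip the chart $(\eta,u)$ at $I$. Let $\delta_l$ be the derivations of the new chart and $G'$ its Hessian. Thus $G'_{il}=-\delta_l\eta_i$ for $i\in I$, and $G'_{jl}=\delta_l\log z_j$ for $j\in J$.

Put $\rho_i=|\eta_i|$ for $i\in I$ and $\rho_j=|\eta_j|^{-1}$ for $j\in J$. Principal minors of the Hessian are Jacobians of flips. So the chain rule gives
\[
|\det G'_S|\prod_{a\in S}\rho_a^{-2}=\frac{m(I\triangle S)}{m(I)}\le1,
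\]
with strict inequality when $\emptyset\ne S\subset I$. Use this for $|S|\le2$, together with $(G'_{ab})^2=G'_{aa}G'_{bb}-\det G'_{\{a,b\}}$ for $a\neq b$. We obtain $|G'_{ab}|\le\rho_a\rho_b$ for all $a,b$, with strict inequality for $a,b\in I$. Since $|\xi|=\max|\xi\log\eta_l|$, this proves (A2). It also gives
\begin{equation}\label{flat}
|\eta_j\delta_jz_l|\le|z_l/\eta_l|\qquad(j,l\in J).
\end{equation}

\emph{Step 2: the datum.} By \eqref{flat} and Lemma \ref{approx}, for $l\in J$ we can write $z_l=Z_le^{x_l}$, with $Z_l$ algebraic over $\Bbbk(z_I)$ and $|x_l|\le|\eta_l|^{-1}$. Put $Z_i=z_i$ for $i\in I$, and
\[
\beta=-\sum_{l=1}^n\eta_l\dlog Z_l+\sum_{j\in J}x_j\,d\eta_j.
\]
Then $d\beta=\sum\dlog z_l\wedge d\eta_l=0$, and $|\beta(\eta_j\delta_j)|=|\eta_jx_j|\le1$ for $j\in J$. Write $\beta=d\psi_0+\beta_0$ as in Lemma \ref{basic}. Then $|\eta_j\delta_j\psi_0|\le1$ for $j\in J$. Applying Lemma \ref{approx} to $\psi_0$ gives
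\[
\beta=d\psi+\beta_1,\qquad |\beta_1|\le1,
\]
with $\psi$ algebraic over $\Bbbk(z_I)$.

Let $\p$ be the phase datum formed by $L$, $I$, $Z$, the $\eta_j$ with $j\in J$, and $\omega=d\psi$. Evaluating \eqref{stat} on $\delta_i$ shows that this datum defines the elements
\[
\eta'_i=\eta_i+\beta_1(\delta_i)\qquad(i\in I).
\]
Since $|\delta_i|<|\eta_i|$, they have the same leading terms as the $\eta_i$. So $\p$ is admissible.

\emph{Step 3: comparison.} For $i\in I$ we have $\tw_{\beta_1}(\eta'_i-\delta_i)=\eta_i-\delta_i$. For $j\in J$ we have $\beta_1(\delta_j)=x_j$ and $\delta_jZ_j=0$, so \eqref{expid2} gives
\[
\tw_{\beta_1}(Z_je^{\delta_j})=Z_je^{x_j+\delta_j}=z_j^{[\delta_j]}e^{\delta_j}.
\]
Thus $\tw_{\beta_1}\circ\,\iota_\p$ is the homomorphism $\iota_I$ attached to $(L,z)$. By Proposition \ref{conj},
\[
\M(E_\omega\otimes E_{\beta_1}\otimes R)\simeq D(z,E_h\otimes R)
\]
naturally in $R$. Both twists are autoequivalences of $\Reg(L)$, so Proposition \ref{blocks} gives the equivalence.

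Finally, take any admissible datum, and denote its Lagrangian tuple by $z$. By Theorem \ref{explicit}, its transforms lie in the block of $z$. If $J=\emptyset$, the entries of $\overline G^{-1}$ are the $\delta_i(\eta_l)/(\eta_i\eta_l)$, so the block is nondegenerate by (A2). If $j\in J$, then $\delta_j$ kills every $z_l$, so $\overline G$ is singular and the block is degenerate.
\end{proof}

\subsection{Proof of Theorem \ref{equivconn}}

\begin{proof}
We have just seen that the functor takes values in the nondegenerate blocks. It is essentially surjective by Theorem \ref{equivall}. The morphisms in $\N$ are exactly the continuous $\DD$-linear maps, because $\Bbbk(\eta)$ is dense in $F$. It remains to show the same for $\C^{\mathrm{nd}}$.

Let $V$ and $V'$ be connections over completions $K$ and $K'$. A nonzero continuous $\DD$-linear map $V\to V'$ is $\Bbbk(z)$-linear. So every element of $\Bbbk(z)$ that is topologically nilpotent in $K$ is topologically nilpotent in $K'$. The two absolute values are therefore equivalent, and $K=K'$. The map is then $K$-linear by density, and it is horizontal. Conversely, horizontal $K$-linear maps are continuous and $\DD$-linear.
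\end{proof}

\subsection{Proof of Theorem \ref{stationary}}

\begin{proof}
The $\hD$-module $\mu_\p(M)$ is finitely generated. By Lemma \ref{closed} it is a Banach space for a quotient norm, and $\|\xi v\|\le|\xi|\,\|v\|$. It is thus a regular connection as soon as it is finite-dimensional.

By Proposition \ref{conj}, $\iota_\p$ differs from $\iota_\emptyset$ by a twist and an inner automorphism. Neither changes the dimension of the tensor product over $L$, so we may use $\iota_\emptyset$. The $L$-span of $\iota_\emptyset(\DD)$ is a ring containing the $e^{\partial_l}$. Its closure contains their logarithms $\partial_l$, so it is dense in $\hD$. Hence the finite-dimensional space $L\otimes_{\Bbbk[\hat\eta]}M$ has dense image in $\hD\otimes_\DD M$. This image is closed, so it is everything.

For $R\in\Reg(L)$, the horizontal maps $\mu_\p(M)\to R$ are $\hD$-linear by continuity. We therefore have natural bijections
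\begin{equation}\label{adj}
\Hom(\mu_\p(M),R)=\Hom_\DD(M,E_\omega\otimes R)=\Hom_\N\bigl(\M(M)_\infty,\M(E_\omega\otimes R)\bigr).
\end{equation}
By Theorem \ref{equivall} and Yoneda's lemma, the component of $\M(M)_\infty$ in the block of $\p$ is naturally isomorphic to $\M(E_\omega\otimes\mu_\p(M))$. Summing over the blocks gives the formula.

If $J=\emptyset$, the middle term of \eqref{adj} is the space of horizontal maps from $L\otimes_{\Bbbk[z^{\pm1}]}M$ to $E_\omega\otimes R$. So $\mu_\p(M)$ is the largest regular quotient of $E_{-\omega}\otimes(L\otimes M)$, which is its regular part.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

\begin{proof}
If $\Bbbk(z)\otimes M=0$, the nondegenerate components of $\M(M)_\infty$ vanish by the last assertion of Theorem \ref{stationary}.

For a degenerate block, take the algebraic datum of Theorem \ref{equivall}, so that $J\neq\emptyset$. Choose a subalgebra $A\subset L$ which is \'etale over $\Bbbk[z_I^{\pm1}]$ and contains $\psi$ and all the $z_l^{\pm1}$. The polynomial ring $M=A[\eta_j:j\in J]\subset E_\omega$ is a $\DD$-submodule for the action \eqref{action}. These formulas identify $M$ with the direct image of the connection $(A,d+d\psi)$ under $z:\operatorname{Spec}A\to T$, a map which is a graph embedding followed by an affine \'etale map. So $M$ is holonomic, and $\Bbbk(z)\otimes M=0$ because $|I|<n$. By \eqref{adj}, the inclusion $M\subset E_\omega$ gives a nonzero morphism from $\M(M)_\infty$ to an object of the block.
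\end{proof}

\end{document}
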